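# Normalized solutions of the planar Schrödinger–Poisson equation for every mass and every positive coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the planar Schrödinger–Poisson equation with coupling $\mu>0$ and prescribed mass $c>0$. For nonlinearities of critical exponential growth, solutions were known under smallness restrictions on the mass. We prove that for every $\mu$, every $c$ and every continuous $f$ with $f(t)=o(t)$ at $0$ there are infinitely many radial solutions, one for each sufficiently large number of nodes. No condition at infinity is needed. For a class of critical exponential nonlinearities containing the usual models, each of these nodal classes contains a second solution. We also prove that each fixed nodal class is empty for large mass.

## 1. Introduction

Given $\mu,c>0$, we look for $u$ and $\lambda\in\mathbb R$ such that

$$
-\Delta u+\lambda u+\mu(\ln|\cdot|*u^2)u=f(u)\ \text{ in }\mathbb R^2,\qquad \int_{\mathbb R^2}u^2=c. \tag{P}
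$$

The natural space is $X=\{u\in H^1(\mathbb R^2):\int\ln(1+|x|)u^2<\infty\}$. With $F(t)=\int_0^tf$, the energy is

$$
I(u)=\frac12\int|\nabla u|^2+\frac\mu4\iint\ln|x-y|\,u^2(x)u^2(y)-\int F(u).
$$

### Known results

Cingolani and Jeanjean [4] treated pure powers. For $f=|t|^{p-2}t$ with $p>4$, they obtained existence and multiplicity below an explicit mass threshold.

Alves, Böer and Miyagaki [2] treated critical exponential growth with exponent $4\pi$. They assumed that $f(t)=o(|t|^\tau)$ at $0$ with $\tau>3$, that $tf\ge\theta F>0$ with $\theta>6$, and that $F(t)\ge\nu|t|^q$ with $q>4$ and $\nu$ large. Their main theorems give one solution, at a positive mountain-pass level, if $c<1$ and $\mu$ is small, or if $c$ is small. For odd $f$ they obtain $n$ solutions under similar restrictions, with $\nu$ large depending on $n$.

Sun, Yao and Zhang [9] obtained a local minimizer for small $c$, assuming critical growth, $f(t)=o(t)$ and a sign condition. They found a second solution under further hypotheses, including large $\nu$. Chen, Rădulescu and Tang [5] found a local minimizer and a mountain-pass solution for $f=(e^{t^2}-1-t^2)t$. They need no large parameter, but $c$ must lie below an explicit threshold.

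To my knowledge, no result in the critical case covers arbitrary mass, or gives infinitely many solutions for a fixed $f$.

### New results

Our standing assumption is

**(H0)** $f\in C(\mathbb R)$ and $f(t)=o(t)$ as $t\to0$.

Put $g(t)=f(t)/t$, $g(0)=0$, and

$$
G(a)=\max_{|t|\le a}|g(t)|,\qquad \kappa(\mu,c)=\inf_{a>0}\frac{c\,(\mu c+G(a))}{a^2}.
$$

For $k\ge0$, let $\mathcal S_k(\mu,c)$ be the set of radial solutions $u\in X\cap C^2(\mathbb R^2)$ of (P) with $u(0)>0$ whose profile $u(r)$ has exactly $k$ zeros. These solutions decay exponentially (Section 2), so they have finite energy and are weak solutions in $X$. The elements of $\mathcal S_0$ are positive.

**Theorem 1.** *Assume only (H0), and let $\mu,c>0$ be arbitrary. There is $k_0\geq 0$ such that for every $k\ge k_0$ there is a solution $u_k\in\mathcal S_k(\mu,c)$, and*

$$
\|u_k\|_\infty\to0,\qquad I(u_k)\to+\infty\qquad(k\to\infty).
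$$

*There is an absolute constant $\kappa_0>0$ such that one can take $k_0=0$ whenever $\kappa(\mu,c)<\kappa_0$.*

The condition $\kappa<\kappa_0$ holds for every $\mu$ if $c$ is small. If $f(t)=o(|t|^3)$ at $0$, it also holds for every $c$ if $\mu$ is small.

For a second family of solutions we use two more hypotheses.

**(H1)** There are $\theta>2$ and $p>4$ with $tf(t)\ge\theta F(t)\ge0$ for all $t$ and $\liminf_{|t|\to\infty}F(t)/|t|^p>0$.

**(E)** There is $\alpha>0$ with $f(t)/F(t)=2\alpha t+o(1)$ as $t\to+\infty$.

Condition (E) holds whenever $f(t)=(\nu+o(1/t))\,t^se^{\alpha t^2}$ with $\nu>0$ and $s\in\mathbb R$. All three hypotheses hold for every positive multiple of

$$
(e^{\alpha t^2}-1)t,\qquad (e^{t^2}-1-t^2)t,\qquad |t|^{q-2}te^{4\pi t^2}\quad(q>2).
$$

**Theorem 2.** *Assume (H0) and (H1). Assume also that (E) holds or that $f$ grows at most polynomially. Let $\mu,c>0$ be arbitrary, and let $k_0$ and $u_k$ be as constructed in Theorem 1. For every $k\ge k_0$ there is a second solution $U_k\in\mathcal S_k(\mu,c)$, with $\|U_k\|_\infty>\|u_k\|_\infty$. Moreover $\|U_k\|_\infty\to\infty$.*

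The restriction $k\ge k_0$ cannot be removed.

**Theorem 3.** *Assume (H0) and (H1), and suppose $\mathcal S_k(\mu,c)\ne\emptyset$.*

*(a) We have $\mu c^2\le C(k,f)\,(1+c^{-2/(p-4)})$. Thus each nodal class is empty for fixed $\mu$ and large $c$, and for fixed $c$ and large $\mu$.*

*(b) Suppose also that $f$ is odd, $g$ is positive and nondecreasing on $(0,\infty)$, and $\theta>4$. Then $\kappa(\mu,c)\le C(k,\theta)$.*

So for the nonlinearities in (b), the condition $\kappa<\kappa_0$ for a positive radial solution is optimal up to the value of the constant.

Theorem 1 removes from the existence statement of [2] the restrictions on $c$ and $\mu$, the growth condition, the Ambrosetti–Rabinowitz condition and the large parameter $\nu$. It replaces one positive-energy solution by infinitely many, without assuming that $f$ is odd.

Our method is not variational, and we do not identify the solutions with minimax levels. Also, (E) does not follow from critical growth alone. For the second positive solution at small mass, Theorem 2 and the result of [9] therefore cover different classes of $f$.

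### Method

We find solutions as fixed points of a map that selects the $k$-th radial eigenfunction. This idea goes back to Wolkowisky's work on the Hartree equations [10]. For another topological approach to normalized solutions, see [7].

The main step towards Theorem 2 is an $L^\infty$ bound on each nodal class that requires no bound on the energy. It combines a localization estimate, based on Ahlfors' proof of the Schwarz lemma [1], with an analysis of tall radial solutions in the spirit of Atkinson and Peletier [3]. Related results on weak limits of concentrating radial solutions in a disc are due to Naimen [8].

## 2. Radial states

For radial $u$, write $M(r)=M_u(r)=\int_{B_r}u^2$. We use Strauss' inequality

$$
\pi r\,u(r)^2\le\|u\|_{L^2(|x|>r)}\|\nabla u\|_{L^2(|x|>r)} \tag{2.1}
$$

and Newton's formula

$$
(\ln|\cdot|*u^2)(x)=\int\ln\max\{|x|,|y|\}\,u^2(y)\,dy. \tag{2.2}
$$

The radial derivative of (2.2) is $M(r)/r$.

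Let $u\in C^2\cap H^1$ be a nonzero radial solution of $\Delta u+P(r)u=0$, with $P\in C[0,\infty)$. By uniqueness for the initial value problem, $u(0)\neq0$ and all zeros are simple. We need two classical facts.

**(L1)** If $P\le-1$ on $[R,\infty)$, then $u$ has no zero there and $|u(r)|\le|u(R)|e^{R-r}$. This follows from the maximum principle. If also $|P|=O(\ln r)$, integrating $(ru')'=-rPu$ shows that $u'$ decays exponentially.

**(L2)** If $u$ has $k$ zeros, then $\min_JP\le(k+1)^2\pi^2/|J|^2$ for every compact interval $J\subset(0,\infty)$. If $P\le K$ on $[0,R]$, the number of zeros in $[0,R]$ is bounded in terms of $K$ and $R$. These statements follow by Sturm comparison of $\sqrt r\,u$ with a sine, and of $u$ with the Bessel function $J_0(\sqrt K r)$.

It is convenient to relax the Poisson equation. A **$k$-state** is a radial $u\in C^2\cap H^1$ with $\int u^2=c$, $u(0)>0$ and exactly $k$ zeros, such that for some $Q\in C^1[0,\infty)$,

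$$
u''+\frac{u'}r+Q(r)u+f(u)=0,\qquad \mu M(r)\le-rQ'(r)\le\mu c. \tag{2.3}
$$

Then $Q$ decreases to $-\infty$ logarithmically and $g(u)$ is bounded. By (L1), $u$ and $u'$ decay exponentially. By (2.2), $\mathcal S_k(\mu,c)$ consists exactly of the $k$-states with $-rQ'=\mu M$.

For a $k$-state define

$$
H=u'^2+Qu^2+2F(u),\qquad D=2u'^2-rQ'u^2 .
$$

Then $H'=-D/r$ and $H(\infty)=0$. Hence **$H$ is positive and decreasing**, and Fubini's theorem gives

$$
\int_{|x|>R}H=\frac12\int_{|x|>R}\Big(1-\frac{R^2}{|x|^2}\Big)D\qquad(R\ge0). \tag{2.4}
$$

We have $D\ge2u'^2+\mu Mu^2$ and

$$
\int_{|x|>\rho}Mu^2=\frac12\big(c^2-M(\rho)^2\big)\ge\frac c2\int_{|x|>\rho}u^2 .
$$

Therefore

$$
\int_{|x|>2R}\Big(2|\nabla u|^2+\frac{\mu c}2u^2\Big)\le\frac83\int_{|x|>R}H. \tag{2.5}
$$

The equation also gives the pointwise identity

$$
H+uf(u)-2F(u)=2|\nabla u|^2-\tfrac12\Delta(u^2). \tag{2.6}
$$

Integrating it and using (2.4) with $R=0$, we get

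$$
\int|\nabla u|^2=\int\big(uf(u)-2F(u)\big)-\frac12\int rQ'u^2 .
$$

In particular, if $|g|\le G_0$ on $\mathbb R$, then

$$
\int|\nabla u|^2\le c\,\big(2G_0+\tfrac12\mu c\big). \tag{2.7}
$$

Below, $\zeta_R$ is a smooth cutoff with $0\le\zeta_R\le1$, equal to $0$ on $B_{R/2}$ and to $1$ outside $B_R$, with $|\Delta\zeta_R|\le CR^{-2}$.

## 3. Estimates for bounded $g$

In this section $f$ satisfies (H0) and $|g|\le G_0$ on $\mathbb R$.

**Lemma 4.** *Fix $k$, $c$ and $0<\mu_1\le\mu_2$. There is $R_*$ such that every $k$-state with $\mu\in[\mu_1,\mu_2]$ satisfies $M(R_*)\ge c/2$.*

*Proof.* Here $o(1)$ refers to $R\to\infty$ and is uniform over all such states. By (2.1), (2.7) and (H0), we have $|g(u)|\le o(1)$ and $|F(u)|\le o(1)u^2$ for $r\ge R/4$.

Apply (L2) on $[R/4,R/2]$. Since $Q$ decreases, we get $Q\le o(1)$ for $r\ge R/2$. Testing (2.3) with $\zeta_Ru$ gives

$$
\int\zeta_R|\nabla u|^2=\frac12\int u^2\Delta\zeta_R+\int\zeta_R\,(Q+g(u))u^2\le o(1).
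$$

Hence $\int_{|x|>R}H\le o(1)$, and (2.5) gives $c-M(2R)\le o(1)$. ∎

**Lemma 5.** *(a) Every $u\in\mathcal S_k(\mu,c)$ satisfies $\|u\|_\infty^2\le C_0\,c\,(\mu c+G_0)$, where $C_0$ is an absolute constant.*

*(b) Fix $\mu$, $c$ and $\delta>0$. For all large $k$, every $u\in\mathcal S_k(\mu,c)$ satisfies $\|u\|_\infty<\delta$.*

*Proof.* Put $\sigma^2=\mu c+G_0$, $\beta=\mu c/\sigma^2\in(0,1]$ and $v(x)=u(x/\sigma)/(\sigma\sqrt c)$. Then $\|v\|_2=1$, and $\|\nabla v\|_2^2\le2$ by (2.7). By (2.1),

$$
v(r)^2\le1/r. \tag{3.1}
$$

With $E=Q(0)/\sigma^2$, the equation becomes

$$
\Delta v+(E-W+\gamma)v=0,\qquad |\gamma(r)|\le1,\qquad W(r)=\beta\int_0^rM_v(s)\frac{ds}s .
$$

Since $M_v(s)\le\sqrt\pi\,s\|v\|_4^2\le Cs$, we have $0\le W(r)\le Cr$.

Suppose first that $E\le K$, where $K\ge1$. Then $-\Delta|v|\le(K+1)|v|$ weakly. The local bound for subsolutions [6, Theorem 8.17] gives

$$
|v(x)|\le C(K)\|v\|_{L^2(B_1(x))}. \tag{3.2}
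$$

Suppose next that $E\ge1$, and let $L\ge1$. The function $z=v-v(0)J_0(\sqrt E\,r)$ has zero initial data and solves $z''+z'/r+Ez=h$, where $h=(W-\gamma)v$. Thus

$$
(z'^2+Ez^2)'=-\frac{2z'^2}r+2z'h\le\frac{rh^2}2,
$$

and so $z'^2+Ez^2\le CL^2$ on $[0,L]$. Taking $L=1$, we see that $\nabla(v-z)$ is bounded in $L^2(B_1)$. That is,

$$
v(0)^2\int_0^{\sqrt E}sJ_0'(s)^2\,ds\le C .
$$

By the asymptotics of Bessel functions, the integral is at least $\sqrt E/C$. Since $|J_0|\le1$, we conclude that

$$
\sup_{[0,L]}|v|\le CLE^{-1/4}\qquad(E,L\ge1). \tag{3.3}
$$

Part (a) follows from (3.1)–(3.3) with $K=L=1$.

For (b), suppose $\|v\|_\infty\ge\eta$, where $0<\eta\le1$. We bound $k$ in terms of $\eta$ and $\beta$. By (3.1), $|v|$ attains its maximum in $[0,L]$ with $L=\eta^{-2}$. By (3.3), $E\le K(\eta)$. Then (3.2) gives $M_v(L+1)\ge m(\eta)>0$, so

$$
W(r)\ge\beta\, m(\eta)\ln\frac r{L+1}\qquad(r\ge L+1).
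$$

Thus $E-W+\gamma$ is at most $K(\eta)+1$ everywhere, and at most $-1$ beyond a radius depending only on $\eta$ and $\beta$. Now (L1) and (L2) bound $k$. ∎

## 4. Proof of Theorem 1

Let $\mathcal C$ be the Banach space of continuous functions on $[0,\infty)$ vanishing at infinity, with the supremum norm. Let $\mathcal B_a$ be its open ball of radius $a$ about $0$.

For $K\ge1$, let $\mathcal V_K$ be the set of $V\in C[0,\infty)$ such that

$$
|V(r)|\le K(1+|\ln r|)\quad(r>0),\qquad V(r)\ge K^{-1}\ln r-K\quad(r\ge1).
$$

By Sturm–Liouville theory, $-\Delta+V$ on radial $L^2$ functions has discrete simple spectrum $e_0(V)<e_1(V)<\cdots$, and the eigenfunction for $e_k(V)$ has exactly $k$ zeros. Call it $\varphi_k[V]$, normalized by $\|\varphi_k\|_2=1$ and $\varphi_k(0)>0$. The radial equation shows that it is $C^2$.

**Lemma 6.** *The set $\{\varphi_k[V]:V\in\mathcal V_K\}$ is relatively compact in $\mathcal C$. If $V_n,V\in\mathcal V_K$ and $V_n\to V$ locally uniformly, then $\varphi_k[V_n]\to\varphi_k[V]$ in $\mathcal C$.*

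*Proof.* The negative parts of the potentials are dominated by a fixed function in $L^2+L^\infty$. Together with the upper bound on $V$, the min–max principle shows that $e_k$ is bounded on $\mathcal V_K$.

The potentials are bounded in $L^q_{\rm loc}$ for every $q<\infty$, so elliptic estimates bound the eigenfunctions in $C^{1,1/2}_{\rm loc}$. By (L1) they decay exponentially, uniformly in $V$, and their zeros lie in a fixed bounded interval. This gives relative compactness in $\mathcal C$, in $L^2$ and in $C^1_{\rm loc}$.

If $V_n\to V$, any limit point $\varphi$ of $\varphi_k[V_n]$ is a normalized eigenfunction for $V$ with $\varphi(0)\ge0$. Hence $\varphi(0)>0$ and the zeros of $\varphi$ are simple. By $C^1_{\rm loc}$ convergence it has exactly $k$ zeros, so $\varphi=\varphi_k[V]$. ∎

**The fixed point map.** For $a>0$ put

$$
g_a(t)=g\big(\max\{-a,\min\{t,a\}\}\big),\qquad f_a(t)=tg_a(t).
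$$

Then $f_a$ satisfies (H0) and $|g_a|\le G(a)$. Let $\mathcal S_k^a(\mu,c)$ denote the solution set for $f_a$. It coincides with $\mathcal S_k(\mu,c)$ inside $\overline{\mathcal B_a}$.

Fix $k$, $c$ and $R\ge1$, and put $\chi_R(r)=\min\{1,(r-R)_+\}$. For $w\in\mathcal C$ define

$$
N_w=\min\Big\{c,\ \max\big\{M_w,\tfrac c2\chi_R\big\}\Big\},\qquad V_w(r)=\mu\int_1^rN_w(s)\frac{ds}s-g_a(w(r)),
$$

$$
T_{\mu,a}(w)=\sqrt c\,\varphi_k[V_w].
$$

For $\mu\in[\mu_1,\mu_2]\subset(0,\infty)$, all the $V_w$ lie in a single class $\mathcal V_K$. Moreover

$$
|N_w(s)-N_{\tilde w}(s)|\le\pi s^2\|w^2-\tilde w^2\|_\infty .
$$

By Lemma 6, $(\mu,w)\mapsto T_{\mu,a}(w)$ is continuous on $[\mu_1,\mu_2]\times\mathcal C$ and has relatively compact range.

A fixed point $u$ has mass $c$, so $M_u\le N_u\le c$. It is therefore a $k$-state for $f_a$, with $-rQ'=\mu N_u$. The radius $R_*$ given by Lemma 4 for $f_a$ does not depend on $R$. If $R\ge R_*$, then $M_u(R)\ge c/2$, and hence $N_u=M_u$. Thus

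$$
\text{for }R\ge R_*\text{ and }\mu\in[\mu_1,\mu_2],\text{ every fixed point of }T_{\mu,a}\text{ lies in }\mathcal S_k^a(\mu,c). \tag{4.1}
$$

**Existence.** Let $\kappa_0=1/C_0$. If $\kappa(\mu,c)<\kappa_0$, choose $a$ with $C_0c(\mu c+G(a))<a^2$ and put $k_0=0$. Otherwise put $a=1$ and choose $k_0$ by Lemma 5(b), applied to $f_1$ with $\delta=1$. In both cases Lemma 5 gives $\mathcal S_k^a(\mu,c)\subset\mathcal B_a$ for all $k\ge k_0$.

Since $T_{\mu,a}$ has bounded range, the Leray–Schauder degree of $\mathrm{id}-T_{\mu,a}$ on a large ball is $1$. By (4.1) and excision,

$$
\deg(\mathrm{id}-T_{\mu,a},\mathcal B_a,0)=1\qquad(k\ge k_0,\ R\ge R_*). \tag{4.2}
$$

This gives $u_k\in\mathcal S_k(\mu,c)\cap\mathcal B_a$. Lemma 5(b) gives $\|u_k\|_\infty\to0$.

**Energy.** By (2.2), $\ln|\cdot|*u_k^2\ge\int\ln|y|\,u_k^2(y)\,dy$. Among densities of mass $c$ bounded by $\|u_k\|_\infty^2$, this integral is smallest for the density equal to $\|u_k\|_\infty^2$ on a centred disc. Hence

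$$
I(u_k)\ge\frac{\mu c^2}8\Big(\ln\frac c{\pi\|u_k\|_\infty^2}-1\Big)-\frac c2G(a)\longrightarrow+\infty .
$$

This proves Theorem 1. ∎

## 5. Localization and proof of Theorem 3

From now on (H0) and (H1) hold. In particular $g\ge0$, and there are $a,b>0$ with

$$
|t|^p\le a^p\big(1+F(t)/b\big)\qquad\text{for all }t. \tag{5.1}
$$

**Lemma 7.** *Let $u\in\mathcal S_k(\mu,c)$ and $0<\Lambda\le\mu c+\max\{0,-Q(0)\}$. For all $R>0$,*

$$
H(R)\le\frac{C_1c}{R^4},\qquad \int_{|x|>R}\big(|\nabla u|^2+F(u)+\Lambda u^2\big)\le\frac{C_1c}{R^2}, \tag{5.2}
$$

*where $C_1=C_1(k,\theta)$. For any $a,b>0$ and $p>4$ satisfying (5.1),*

$$
M(R)\le C_2a^2R^2\Big[1+\Big(\frac c{bR^4}\Big)^{2/p}\Big],\qquad c\Lambda\le C_2a^2\Big[1+\Big(\frac{c\Lambda^2}b\Big)^{2/p}\Big], \tag{5.3}
$$

*where $C_2=C_2(k,\theta,p)$.*

*Proof.* The interval $(0,R)$ contains an open interval of length $R/(k+1)$ free of zeros. So $B_R$ contains a disc $B_d(x_0)$, with $d=R/(2k+2)$, on which $u\ne0$. Put $h=H(R)>0$ and $w=-\ln|u|$. Since $uf(u)\geq 2F(u)$ and $H$ decreases, on this disc

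$$
\Delta w=\frac{u'^2+Qu^2+uf(u)}{u^2}\ge\frac H{u^2}\ge he^{2w}.
$$

For $\rho<d$, the function

$$
w_\rho(x)=\ln\frac{2\rho}{\sqrt h\,(\rho^2-|x-x_0|^2)}
$$

solves $\Delta w_\rho=he^{2w_\rho}$ in $B_\rho(x_0)$ and tends to $+\infty$ at the boundary. So $w-w_\rho$ has an interior maximum, at which $0\ge h(e^{2w}-e^{2w_\rho})$. Hence $w\le w_\rho$. Letting $\rho\to d$ gives

$$
u^2\ge\frac{h\,(d^2-|x-x_0|^2)^2}{4d^2}\quad\text{on }B_d(x_0).
$$

Integrating, we get $c\ge\pi hd^4/12$. This is the first bound in (5.2).

Consequently $\int_{|x|>R}H\le Cc/R^2$. By (2.5),

$$
\int_{|x|>R}(|\nabla u|^2+\mu cu^2)\le Cc/R^2\qquad\text{for every }R>0.
$$

Multiplying (2.6) by $\zeta_R$ and using $H>0$, we obtain

$$
(\theta-2)\int\zeta_RF(u)\le2\int\zeta_R|\nabla u|^2-\frac12\int u^2\Delta\zeta_R\le\frac{Cc}{R^2}.
$$

Finally, $H>0$ and $Q\le Q(0)$ give $-Q(0)u^2\le u'^2+2F(u)$. This completes the proof of (5.2).

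By Hölder's inequality, (5.1) and (5.2),

$$
\int_{\rho<|x|<2\rho}u^2\le Ca^2\rho^2\Big[1+\Big(\frac c{b\rho^4}\Big)^{2/p}\Big].
$$

Since $2-8/p>0$, we can sum over $\rho=2^{-j}R$, $j\ge1$. This gives the first bound in (5.3). For the second, take $R^2=2C_1/\Lambda$, so that $M(R)\ge c/2$ by (5.2), and enlarge $C_2$. ∎

*Proof of Theorem 3.* (a) Fix $a,b$ as in (5.1) and take the largest admissible $\Lambda$. By (5.3), $x=c\Lambda$ satisfies $x\le C(1+x^{4/p}c^{-2/p})$. Since $p>4$, this gives

$$
\mu c^2+c\max\{0,-Q(0)\}\le C(k,f)\big(1+c^{-2/(p-4)}\big). \tag{5.4}
$$

(b) The function $F$ is even, and $F(t)/t^\theta$ is positive and nondecreasing on $(0,\infty)$. So (5.1) holds for every $a>0$, with $p=\theta$ and $b=F(a)$.

Take $\Lambda=\mu c$ and $a^2=\mu c^2/(2C_2)$. Then (5.3) gives $F(a)\le\mu^2c^3$. On the other hand,

$$
F(a)\ge\int_{a/2}^atg(t)\,dt\ge\tfrac38a^2G(a/2).
$$

Hence $G(a/2)\le\frac{16}3C_2\,\mu c$. Using $a/2$ in the definition of $\kappa$ gives $\kappa(\mu,c)\le8C_2(1+\frac{16}3C_2)$. ∎

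## 6. The a priori bound and proof of Theorem 2

Under (E), a tall radial solution carries almost no mass on bounded regions away from the origin.

**Lemma 8.** *Assume (E), and let $K,L\ge1$. Let $u_n\in C^2[0,L]$ solve*

$$
u''+u'/r+Q_nu+f(u)=0,\qquad u'(0)=0,
$$

*where $Q_n$ is continuous, $|Q_n|\le K$ and $u_n(0)\to+\infty$. Then there are $r_n\to0$ with $\int_{r_n}^Lu_n^2\,r\,dr\to0$.*

*Proof.* Replacing $u$ by $\sqrt\alpha\,u$ and $f$ by $\sqrt\alpha f(\cdot/\sqrt\alpha)$, we may assume $\alpha=1$. Then

$$
\omega(t):=f(t)/F(t)=2t+o(1),\qquad \ln F(t)=t^2+o(t).
$$

Fix $t_0\ge8$ such that $|\omega(t)-2t|\le1$ and $f(t)>Kt$ for $t\ge t_0$. Next fix $\varepsilon\in(0,1)$. All estimates below hold for $n$ large depending on $\varepsilon$. We drop the index $n$ and write

$$
a=u(0),\qquad q=-ru',\qquad Y=r^2F(u),\qquad \psi=\frac{f(u)+Qu}{F(u)}.
$$

As long as $u\ge t_0$, we have $0<\psi\le2\omega(u)$ and $q'=rF(u)\psi>0$. So $u$ decreases, and we may use $s=a-u$ as the variable:

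$$
\frac{dq}{ds}=\frac{Y\psi}q,\qquad \frac{d\ln Y}{ds}=\frac2q-\omega(u). \tag{6.1}
$$

*Step 1: the range $0\le s\le\varepsilon$.* Here $\omega(u)$ and $\psi$ lie in $[\ell_-,\ell_+]$, where $\ell_\pm=2a\pm3\varepsilon$. Integrating $q'=rF(u)\psi$ and then $s'=q/r$ gives

$$
\tfrac14\ell_-F(a-\varepsilon)r^2\le s\le\tfrac14\ell_+F(a)r^2 .
$$

So $s=\varepsilon$ is reached at a radius $\rho$ with

$$
|2\ln(1/\rho)-a^2|\le3\varepsilon a. \tag{6.2}
$$

By (6.1), $dY/dq=(2-q\omega)/\psi$. Since $Y=q=0$ at $r=0$, it follows that

$$
\frac{2q}{\ell_+}-\frac{\ell_+}{2\ell_-}q^2\le Y\le\frac{2q}{\ell_-}-\frac{\ell_-}{2\ell_+}q^2 .
$$

Put $q_\pm=4\ell_\pm/\ell_\mp^2=2/a\pm9\varepsilon/a^2+O(a^{-3})$. The upper bound and $Y\ge0$ give $q\le q_+$ and $Y\le1$. The lower bound and (6.1) give

$$
\frac{dq}{ds}\ge\frac{\ell_+}2(q_--q),
$$

so $q\ge q_-(1-e^{-as})$. Therefore

$$
|q-2/a|\le10\varepsilon/a^2\qquad(\varepsilon/2\le s\le\varepsilon). \tag{6.3}
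$$

*Step 2: descent to $t_0$.* Since $q$ increases, (6.3) gives $2/q\le a+6$ for $s\ge\varepsilon/2$, as long as $u\ge t_0$. By (6.1), $d\ln Y/ds\le a+7-2u$ there. Integrating from $s=\varepsilon/2$, where $Y\le1$, gives

$$
\ln Y\le-(s-\varepsilon/2)(u-7-\varepsilon/2).
$$

If $s\ge\varepsilon$ and $u\ge t_0$, both factors are at least $\varepsilon/2$ and their sum is at least $a-8$. In this range, therefore,

$$
r^2F(t_0)\le Y\le e^{-\varepsilon a/5}.
$$

It follows that $u$ reaches $t_0$ at a first radius $r_n$, and that $r_n\to0$.

On $[\rho,r_n]$, (6.1) gives $0\le dq/ds\le Ca^2e^{-\varepsilon a/5}$, while $s$ varies by less than $a$. Hence $|q-2/a|\le11\varepsilon/a^2$ on $[\rho,r_n]$.

Put $q_n=q(r_n)$ and $b_n=t_0+q_n\ln r_n$. Then $q_n\to0$. Using (6.2),

$$
\begin{aligned}
b_n&=a-\varepsilon-\int_\rho^{r_n}q\,\frac{dr}r-\int_{r_n}^1q_n\frac{dr}r\\
&=a-\varepsilon-\Big(\frac2a+O\Big(\frac\varepsilon{a^2}\Big)\Big)\Big(\frac{a^2}2+O(\varepsilon a)\Big)=O(\varepsilon),
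\end{aligned}
$$

with absolute implied constants. The definition of $b_n$ does not involve $\varepsilon$. Hence $b_n\to0$.

*Step 3: the range $r_n\le r\le L$.* The harmonic function $h_n(r)=b_n-q_n\ln r$ has the same Cauchy data as $u$ at $r_n$. For large $n$ we have $|h_n|\le t_0$ on $[r_n,L]$. Also $h_n\to0$ in $L^2(0,L)$. The difference $z=u-h_n$ satisfies

$$
z(r)=-\int_{r_n}^r\tau\ln\frac r\tau\,\big(Q+g(u)\big)u\,d\tau .
$$

As long as $|z|\le1$, we have $|Q+g(u)|\le K+G(t_0+1)$. Since $\tau\ln(r/\tau)\le L$, this gives

$$
|z(r)|\le C\int_{r_n}^r\big(|z|+|h_n|\big)\,d\tau .
$$

By Gronwall's inequality, $|z|\le C\|h_n\|_{L^1(0,L)}\to0$. By continuity this bound holds on all of $[r_n,L]$ for large $n$. The lemma follows. ∎

**Proposition 9.** *Under the hypotheses of Theorem 2, fix $k$, $c$ and $0<\mu_1\le\mu_2$. Then $\bigcup_{\mu\in[\mu_1,\mu_2]}\mathcal S_k(\mu,c)$ is bounded in $L^\infty$.*

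*Proof.* All constants below are uniform over this set. By (5.2), (5.3) and (2.1), there is $L\ge2$ such that

$$
M(L)\ge c/2,\qquad M(r)\le Cr^{2-8/p}\ \ (r\le L),\qquad |u(r)|\le C/r\ \ (r>0). \tag{6.4}
$$

Hence $Q(0)-Q(r)=\mu\int_0^rM(s)\,ds/s$ is bounded on $[0,L]$. By (5.4), $Q(0)\ge-C$. By (L2) on $[1,2]$ and $g\ge0$, we have $Q(2)\le(k+1)^2\pi^2$. So $|Q|\le K$ on $[0,L]$ for a uniform constant $K$.

It suffices to bound $u(0)$. Indeed, $H(0)$ is then bounded, and $2F(u)\le H(0)+Ku^2$ on $[0,1]$. By (H1) this bounds $u$ on $[0,1]$, and (6.4) bounds it elsewhere.

Suppose that (E) holds and that $u_n(0)\to\infty$ along a sequence in the set. Lemma 8 and (6.4) give

$$
c/2\le M_{u_n}(L)\le Cr_n^{2-8/p}+o(1)\to0,
$$

a contradiction.

Suppose instead that $f$ grows at most polynomially. On $(0,1]$,

$$
(r^2H)'=2r\big(Qu^2+2F(u)\big)+r^2Q'u^2\ge-Cru^2 .
$$

Hence $r^2H(r)\le H(1)+Cc\le C$, by (5.2). With (6.4), this gives $(ru')^2\le r^2H+Kr^2u^2\le C$. So $|u(r)|\le C(1+|\ln r|)$ on $(0,1]$. Then $u$ and $\Delta u$ are bounded in $L^2(B_1)$, and interior elliptic estimates bound $u(0)$. ∎

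*Proof of Theorem 2.* Let $a$ and $k_0$ be as in Section 4, and let $k\ge k_0$. By Theorem 3(a), there is $\mu^*>\mu$ with $\mathcal S_k(\mu^*,c)=\emptyset$. By Proposition 9, there is $A>a$ with

$$
\mathcal S_k(\mu',c)\subset\mathcal B_A\qquad\text{for all }\mu'\in[\mu,\mu^*].
$$

Choose $R$ so large that (4.1) holds on $[\mu,\mu^*]$ for both truncation levels $a$ and $A$.

Every fixed point of $T_{\mu',A}$ in $\overline{\mathcal B_A}$ belongs to $\mathcal S_k(\mu',c)$. So there is none on $\partial\mathcal B_A$, and for $\mu'=\mu^*$ there is none in $\overline{\mathcal B_A}$. By homotopy invariance,

$$
\deg(\mathrm{id}-T_{\mu,A},\mathcal B_A,0)=0 .
$$

On $\overline{\mathcal B_a}$ the maps $T_{\mu,A}$ and $T_{\mu,a}$ coincide. By (4.2) and additivity, the degree of $\mathrm{id}-T_{\mu,A}$ on $\mathcal B_A\setminus\overline{\mathcal B_a}$ is $-1$. This gives $U_k\in\mathcal S_k(\mu,c)$ with

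$$
\|U_k\|_\infty>a>\|u_k\|_\infty .
$$

Finally, suppose $\|U_k\|_\infty\le A'$ for infinitely many $k$. These $U_k$ belong to $\mathcal S_k^{A'}(\mu,c)$, so Lemma 5(b) forces $\|U_k\|_\infty\to0$ along them. This contradicts $\|U_k\|_\infty>a$. Hence $\|U_k\|_\infty\to\infty$. ∎

## References

[1] L. V. Ahlfors, *An extension of Schwarz's lemma*, Trans. Amer. Math. Soc. 43 (1938).

[2] C. O. Alves, E. de S. Böer, O. H. Miyagaki, *Existence of normalized solutions for the planar Schrödinger–Poisson system with exponential critical nonlinearity*, arXiv:2107.13281.

[3] F. V. Atkinson, L. A. Peletier, *Ground states and Dirichlet problems for $-\Delta u=f(u)$ in $\mathbb R^2$*, Arch. Rational Mech. Anal. 96 (1986).

[4] S. Cingolani, L. Jeanjean, *Stationary waves with prescribed $L^2$-norm for the planar Schrödinger–Poisson system*, SIAM J. Math. Anal. 51 (2019); arXiv:1901.02421.

[5] S. Chen, V. D. Rădulescu, X. Tang, *Multiple normalized solutions for the planar Schrödinger–Poisson system with critical exponential growth*, Math. Z. 306 (2024).

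[6] D. Gilbarg, N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.

[7] L. Jeanjean, J. Zhang, X. Zhong, *A global branch approach to normalized solutions for the Schrödinger equation*, arXiv:2112.05869.

[8] D. Naimen, *Concentration profile, energy, and weak limits of radial solutions to semilinear elliptic equations with Trudinger–Moser critical nonlinearities*, arXiv:2008.09373.

[9] J. Sun, S. Yao, J. Zhang, *The planar Schrödinger–Poisson system with exponential critical growth: The local well-posedness and standing waves with prescribed mass*, arXiv:2305.00159.

[10] J. H. Wolkowisky, *Existence of solutions of the Hartree equations for $N$ electrons. An application of the Schauder–Tychonoff theorem*, Indiana Univ. Math. J. 22 (1972/73).
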